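# Vortex-Antivortex Interaction Free Energy in the Anisotropic 3D XY-model at Finite Temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constant factors, the free energy of a vortex-antivortex pair on one layer of the anisotropic 3D XY-model. The in-plane bonds have the Villain form and no other vortex pierces a layer. The interlayer cosine, the spin waves and the Josephson strings are treated without approximation. Let the couplings be $K$ and $\epsilon^2K$, and let $\eta=1/(2\pi K)$. We prove that the pair is linearly confined for every $\epsilon>0$ when $\eta<2$. For $\eta<1$ its free energy at separation $r$ is of order $K(\ln r+r/\xi)$, where $\xi=\epsilon^{-2/(2-\eta)}$, uniformly down to zero temperature. The slope $4\pi K\arctan\epsilon$ found by Choi and Lee is an upper bound, and at positive temperature it has the wrong power of $\epsilon$.

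---

The interaction of a vortex and an antivortex on the same layer is a basic input in the theory of layered superconductors. Cataudella and Minnhagen [1] found variationally that it crosses over from logarithmic to linear growth. Choi and Lee [2] computed it in closed form in the Villain approximation. Goldschmidt and Tyagi [3] kept the Josephson cosine and solved an approximate field equation numerically. All three are ground-state calculations.

Thermal effects have been studied by simulation [4], semiclassically for two layers [5], and by scaling and renormalization group arguments [6,7]. These arguments predict a crossover length $\epsilon^{-2/(2-\eta)}$, where $\eta$ is the correlation exponent of one layer. They also predict that vortex-free layers decouple at $\eta=2$. Recent simulations support the crossover exponent [8]. The closest rigorous results concern a single two-dimensional field: Debye screening at small $\eta$ [9], localization of the discrete Gaussian model, which corresponds to infinite Josephson coupling [10], and the mass of the marginal sine-Gordon theory [11]. We know of no rigorous determination of the pair free energy in a weakly coupled stack.

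The pair studied here is bare, as in Ref. [2]: it is the only vorticity that pierces the layers. Everything else is in thermal equilibrium, including the strings that join the pair and all Josephson loops between the layers. The interaction is therefore a free energy. The interlayer cosine must be kept, because its Villain approximation requires $\epsilon^2K\gg1$ and fails as $\epsilon\to0$ at fixed temperature.

In this paper we prove matching upper and lower bounds on this free energy. The main tool is Ginibre's duplication of variables [12], used with twisted bonds as by Messager, Miracle-Solé and Pfister [13]. Our inequality (4) is a relative of those of Lebowitz [14] and of Regev and Stephens-Davidowitz [15]. The idea of deriving a surface tension from an order parameter is due to Lebowitz and Pfister [14].

## I. Duplicate transformation

Let $\theta_{x,n}$ be a real phase at site $x\in\mathbb Z^2$ of layer $n$, set to zero outside a box $\Lambda$. For $t=0,1$ the partition function is

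$$Z_t=\int\prod d\theta\,e^{-S},\qquad S=\frac K2\sum_{n,e}\big(\nabla_e\theta_n-2\pi t\,\delta_{n0}A_e\big)^2-J\sum_{x,n}\cos(\theta_{x,n+1}-\theta_{x,n}),\tag{1}$$

where $J=\epsilon^2K$ and $e$ runs over in-plane bonds. We take $A_e=1$ on the $r$ bonds from $(j,0)$ to $(j,1)$ with $1\le j\le r$, and $A_e=0$ otherwise. The in-plane Villain weights reduce to this form when the vorticity of every layer is prescribed. Thus $t=1$ inserts a pair at separation $r$, with free energy $\ln(Z_0/Z_1)$ in units of $k_BT$.

We need to compare weights of a more general form. Let $\phi$ denote all field variables together with $t$. Call a weight $w(\phi)>0$ *admissible* if it has two properties:

- It equals $\int\cos(a\cdot\phi)\,d\nu(a)$ for a finite positive measure $\nu$.
- The kernel $N(s,u)=w(s-u)w(s+u)$ is positive semidefinite.

The basic examples are $e^{-Q}$ with $Q$ a nonnegative quadratic form, $e^{J\cos y}$, and the Villain weight

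$$V_\alpha(y)\propto\sum_{k\in\mathbb Z}e^{-k^2/2\alpha}\cos ky,\qquad V_\alpha(0)=1,$$

where $y$ is linear in $\phi$. Their kernels are $e^{-2Q(s)}e^{-2Q(u)}$, $e^{2J\cos s\cos u}$ and $\sum_{j=0,1}\Theta_j(s)\Theta_j(u)$, with $\Theta_j(s)\propto\sum_{k\equiv j\,(\mathrm{mod}\,2)}e^{-k^2/4\alpha}\cos ks$. Products and Gaussian averages of admissible weights are admissible. Every full weight below contains a Gaussian factor that is nondegenerate in the fields.

We treat two pairs of integrals at once:

$$\text{(T)}\quad Z^+=\int_{t=0}w,\quad Z^-=\int_{t=1}w;\qquad\quad\text{(C)}\quad Z^+=\int_{t=0}w\cos(p_0\cdot\phi),\quad Z^-=\int_{t=0}w.$$

Both integrals are positive. Put $\mathcal U=\ln(Z^+/Z^-)$, and let $\langle\cdot\rangle^\pm$ be the normalized averages. Define

$$c^\pm(a)=\langle\cos a\cdot\phi\rangle^\pm,\qquad D(a)=c^+(a)-c^-(a).$$

In the product $Z^+Z^-$, write the two copies of the variables as $s-u$ and $s+u$. Then $s$ and $u$ range over the same space, which is $t=\frac12$ in case (T) and $t=0$ in case (C). The integrand is $N(s,u)$, multiplied in case (C) by the positive semidefinite kernel $\cos p_0\cdot(s-u)$. The double average $B(f,h)$ of $f(s)h(u)$ is therefore a positive semidefinite bilinear form. Since $\langle\cdot\rangle^+$ is even,

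$$2B\big(\sin(p+q)\cdot s,\ \sin(p-q)\cdot s\big)=c^+(p)c^-(q)-c^+(q)c^-(p).\tag{2}$$

Setting $q=0$, and then applying the Schwarz inequality, gives

$$D(a)\ge0,\tag{3}$$

$$|c^+(p)c^-(q)-c^+(q)c^-(p)|\le\tfrac12\big[D(p+q)+D(p-q)\big].\tag{4}$$

Now multiply $w$ by an admissible $v=\int\cos(a\cdot\phi)\,d\nu$ with $v(0)=1$. Since $0<\langle v\rangle^-\le1$, the change of $\mathcal U$ is

$$\ln\frac{\langle v\rangle^+}{\langle v\rangle^-}\ \ge\ \ln\Big(1+\int D\,d\nu\Big)\ \ge\ 0.\tag{5}$$

Hence $\mathcal U$ increases with each Josephson coupling, and also when a nonnegative quadratic form is added to the action. By taking a limit, it increases when fields are pinned to zero or to each other. We call these facts *monotonicity*. In case (C) they are Ginibre's inequalities.

In particular $\ln(Z_0/Z_1)$ is nonnegative and decreases as $\Lambda$ grows. Its limit is the interaction $U(r)$, and it does not depend on the position of the pair.

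## II. Result

Put

$$\eta=\frac1{2\pi K},\qquad \xi=\epsilon^{-2/(2-\eta)},$$

and let $U_0(r)=2\pi K\ln r+O(K)$, with $U_0(0)=0$, be the interaction at $\epsilon=0$. We prove the following.

**(i)** $U(r)$ is concave, and $U(r+1)-U(r)$ decreases to a string tension $\sigma\ge0$.

**(ii)** If $\eta<2$, then $\sigma>0$ for every $\epsilon>0$.

**(iii)** Fix $\eta_0<1$ and let $C_0=40/\sqrt{1-\eta_0}$. There is $c>0$, depending only on $\eta_0$, such that for all $\eta\le\eta_0$, $0<\epsilon\le1$ and $0\le r'\le r$,

$$c\,K/\xi\ \le\ \sigma\ \le\ C_0K/\xi,\tag{6}$$

$$U_0(r')+\sigma\,(r-r')\ \le\ U(r)\ \le\ U_0(r)+C_0Kr/\xi.\tag{7}$$

Thus $U(r)=2\pi K\ln r+O(K)$ for $r\le\xi$. Beyond a fixed multiple of $\xi$, the difference $U(r)-2\pi K\ln\xi$ lies between two constant multiples of $Kr/\xi$. The range of (iii) includes $\eta\le1/4$, where vortices in an isolated layer are bound.

Statement (i) follows from reflection positivity, as for the static quark potential [16]. Reflect a symmetric box in a plane $x_1=\text{const}$. The Schwarz inequality gives $2U(r_1+r_2)\ge U(2r_1)+U(2r_2)$ for a plane between sites. For a plane through sites it gives $2U(r_1+r_2+1)\ge U(2r_1+1)+U(2r_2+1)$. Taking $r_2=r_1+1$ proves concavity, and $U\ge0$ gives $\sigma\ge0$. Monotonicity gives $U\ge U_0$, so the left side of Eq. (7) follows too.

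For the upper bound, shift $\theta\to\theta+h$ in $Z_1$, with $h$ finitely supported, and apply Jensen's inequality. Odd terms average to zero, so

$$U(r)\le\frac K2\sum_{n,e}(\nabla_eh_n-2\pi\delta_{n0}A_e)^2+gJ\sum_{x,n}\big[1-\cos(h_{x,n+1}-h_{x,n})\big].\tag{8}$$

Here $g\le1$ is the infinite-volume average of $\cos(\theta_{x,n+1}-\theta_{x,n})$ at $t=0$. Use $1-\cos y\le y^2/2$ and minimize over $h$. With $\Delta(p)=2-2\cos p$, this gives $U(r)\le U_{\rm CL}(r;\epsilon\sqrt g)$, where

$$U_{\rm CL}(r;\epsilon)=2\pi^2K\int\frac{d^3p}{(2\pi)^3}\,\frac{\Delta(rp_x)}{\Delta(p_x)}\,\frac{\Delta(p_x)+\epsilon^2\Delta(p_z)}{\Delta(p_x)+\Delta(p_y)+\epsilon^2\Delta(p_z)}.\tag{9}$$

This is the Gaussian loop energy evaluated by Choi and Lee, whose slope is $4\pi K\arctan\epsilon$.

Let $a^2=\epsilon^2\Delta(p_z)$. The last fraction in Eq. (9) exceeds its value at $\epsilon=0$ by at most $a^2/(\Delta(p_y)+a^2)$, whose average over $p_y$ is at most $a/2$. Hence $U_{\rm CL}(r;\epsilon)\le U_0(r)+4\pi K\epsilon r$. Appendix A shows that

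$$g\le\frac{10}{1-\eta}\,\xi^{-\eta}\qquad(\eta<1).\tag{10}$$

Since $\epsilon^2=\xi^{\eta-2}$, the upper bounds in Eqs. (6) and (7) follow.

For the lower bound, delete all Josephson couplings except those between layers 0 and 1. The sum $\theta_0+\theta_1$ is then a free field and contributes a nonnegative amount. The difference $\phi=\theta_0-\theta_1$ has the planar weight

$$[\kappa,W]:\qquad w=\prod_ee^{-\kappa T_e^2/2}\prod_xW(\phi_x),\qquad T_e=\nabla_e\phi-2\pi tA_e,\tag{11}$$

with $\kappa=K/2$ and $W=e^{J\cos}$. For any admissible $2\pi$-periodic $W$, let $F(r;\kappa,W)$ be the infinite-volume value of $\mathcal U$ in case (T). Then $U(r)\ge F(r;K/2,e^{J\cos})$. In Appendices B and C we prove that

$$F(r;\kappa,W)\ge c(\kappa,\omega)\,r\qquad\text{if }\ \kappa>\frac1{8\pi}\ \text{ and }\ \hat W_1\ge\omega\hat W_0>0,\tag{12}$$

where $\hat W_k$ are the Fourier coefficients and $c(\kappa,\omega)>0$. The mechanism is that $\cos(\phi/2)$ changes sign across the string. By Eq. (4), wherever its normalized average varies, $\mathcal U$ responds to a local increase of the couplings. The sign change occupies a line of length at least $r$, so the total response is at least proportional to $r$.

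Equation (12) proves (ii), and it applies equally to a Villain interlayer weight. Appendix D rescales the model to the length $\xi$ and obtains the lower bound in Eq. (6).

We now compare with the ground-state calculations. For $0<\eta<1$, the ratio of $\sigma$ to the slope of Choi and Lee is of order $\epsilon^{\eta/(2-\eta)}$, which vanishes with $\epsilon$. Their slope is not reached at zero temperature either. To see this, distort only layer 0 in Eq. (8), as Cataudella and Minnhagen did. For $1\le x_1\le r$ take $h=2\pi\mathbf 1(x_2\ge1)-\psi(x_2+z)$, with $\psi$ the continuum sine-Gordon kink, and average over $z\in[0,1]$. The two ends cost an amount independent of $r$, so

$$\sigma\le\int\Big[\frac K2\psi'^2+2gJ(1-\cos\psi)\Big]dx=8\sqrt{2g}\,K\epsilon .$$

This is smaller than $4\pi K\arctan\epsilon$ for all $\epsilon\le1/2$.

Hikami and Tsuneto [17] estimated the shift of the Berezinskii-Kosterlitz-Thouless transition by ending the logarithmic interaction at $1/\epsilon$. By Eq. (7), the bare interaction stays logarithmic up to $\xi$, which is $\epsilon^{-8/7}$ at $\eta=1/4$. Carrying this length over to layers that contain thermal vortices remains a heuristic step.

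## III. Conclusion

The bare vortex-antivortex free energy has been determined up to constant factors at all separations and all $\epsilon\le1$, for $\eta<1$. The tension of the Josephson strings is of order $K\epsilon^{2/(2-\eta)}$. It stays positive throughout the range $\eta<2$, up to the predicted decoupling point. We have not obtained the prefactor, a matching upper bound for $1\le\eta<2$, or deconfinement for $\eta>2$. Screening by other vortices on the layers is not included.

## Appendix A

This appendix proves Eq. (10). It uses a standard stability estimate for the sine-Gordon model, in martingale form [18].

Let $\chi$ be a centered Gaussian vector whose covariance is at least $\int_0^\tau\dot C_s\,ds$, where $0\le\dot C_s\le a$. Put $v_i(s)=\int_0^s(\dot C_{s'})_{ii}\,ds'$. For all real $y_i$,

$$\ln\mathbb E\,e^{J\sum_i\cos(\chi_i+y_i)}\le\sum_i\Big[Je^{-v_i(\tau)/2}+\frac{aJ^2}2\int_0^\tau e^{-v_i(s)}ds\Big].\tag{A1}$$

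To prove it, condition on the excess Gaussian part of $\chi$ and absorb it in $y$. Write $\chi^s=\int_s^\tau\dot C^{1/2}dB$, with $B$ a Brownian motion. As $s$ decreases from $\tau$ to $0$, the sum $J\sum_ie^{-v_i(s)/2}\cos(\chi^s_i+y_i)$ is a martingale that ends at the exponent in Eq. (A1). Its initial value is bounded by the first term on the right, and half its quadratic variation by the second. The exponential martingale identity gives the claim.

The heat kernel $P_s$ of the square lattice satisfies

$$P_s(0,0)\ge\int_{|p|\le\pi}\frac{d^2p}{4\pi^2}\,e^{-sp^2}\ge\frac1{4\pi(1+s)}.\tag{A2}$$

Apply Eq. (A1) to the interlayer differences of the free layers, with $\tau=\xi^2$. Take $\dot C_s=K^{-1}\nabla_zP^\Lambda_s\nabla_z^T$, where $P_s^\Lambda$ is the in-plane Dirichlet heat kernel, so that $a=4/K$. Far from the boundary, $v_i(s)$ tends to a limit that is at least $\eta\ln(1+s)$. Bonds near the boundary form a vanishing fraction and give bounded terms.

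Let $P(J)$ be the left side of Eq. (A1) at $y=0$, divided by the number of bonds. It is convex and nonnegative, and $P'(J)\ge g$ by monotonicity. Thus $Jg\le P(2J)$, and in the limit

$$g\le2\xi^{-\eta}+\frac{8J}{K}\,\frac{\xi^{2-2\eta}}{1-\eta}\le\frac{10}{1-\eta}\,\xi^{-\eta}.$$

## Appendix B

This appendix compares a general periodic weight with Villain weights. We show that for each $\omega>0$ there is $\beta(\omega)>0$ with the following property. Let $W$ be admissible with $\hat W_1\ge\omega\hat W_0$, and let $V=\prod_jV_{\alpha_j}$ be a finite product with $\sum_j\alpha_j\le\beta$. Then replacing $W(\phi_x)$ by $V(\phi_x)$ does not increase $\mathcal U$.

Normalize $\hat W_0=1$. The Fourier matrix of $N(s,u)=W(s-u)W(s+u)$ has the entry $\hat W_k\hat W_l$ at position $(k+l,k-l)$, and it is positive semidefinite. Its $2\times2$ minors give $\hat W_{k+1}\hat W_{k-1}\ge\hat W_k^2\hat W_1^2$. By induction, $\hat W_k\ge\omega^{k^2}$.

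The coefficients $\hat V_k$ form the law of a sum of independent integer Gaussians. By Poisson summation, each summand satisfies $\mathbb Ee^{\lambda k}\le e^{\alpha_j\lambda^2/2}$. Hence $\hat V_k\le e^{-k^2/2\beta}$, and for small $\beta$ we have $\sum_{k\ne0}\hat V_k/\hat W_k\le\hat V_0$. The even function $\mu(y)=\sum_k(\hat V_k/\hat W_k)e^{iky}$ is then nonnegative, and $V=W*\mu$. It follows that

$$W(s-u)V(s+u)-V(s-u)W(s+u)=\int_{-\pi}^{\pi}\frac{dy}{4\pi}\,\mu(y)\sum_{i,j=\pm1}ij\,N\Big(s+\frac{iy}2,\,u+\frac{jy}2\Big),$$

where $i,j$ are signs. The right side is a positive semidefinite kernel. Multiplying by the kernel of the remaining factors and integrating gives $Z^+[W]Z^-[V]\ge Z^+[V]Z^-[W]$, which is the claim.

## Appendix C

This appendix proves Eq. (12) in four steps. All stiffnesses exceed $1/8\pi$, and $0<\alpha\le1$.

**1. A local inequality.** Put $\tilde\phi_x=\phi_x-2\pi t\,\mathbf 1(x_2\ge1)$. Call a bond *regular* if $T_e=\nabla_e\tilde\phi$. In case (C) all bonds are regular. In case (T) the exceptions are the bonds from $(j,0)$ to $(j,1)$ with $j\notin[1,r]$. Their duals form a left ray and a right ray, ending at the two vortices.

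For a bond $e$ with left or lower end $x$ and other end $y$, let $\mathcal N(e)$ be the seven bonds that meet $e$, including $e$. Define

$$O_x=\cos(\tilde\phi_x/2)\prod_{e'\ni x}e^{-\alpha T_{e'}^2/2},\qquad v_e=V_\alpha(\phi_x)\prod_{e'\in\mathcal N(e)}e^{-3\alpha T_{e'}^2/2},$$

and put $o^\pm_x=\langle O_x\rangle^\pm$. For a regular bond we claim

$$|o_x^+o_y^--o_y^+o_x^-|\le100\,e^{1/\alpha}\big(\langle v_e\rangle^+-\langle v_e\rangle^-\big).\tag{C1}$$

Indeed, $O_x$ is the average of $\cos p_x\cdot\phi$, where $p_x\cdot\phi=\tilde\phi_x/2+\sum_{e'\ni x}a_{e'}T_{e'}$ and the $a_{e'}$ are independent centered Gaussians of variance $\alpha$. Take $p_y$ independent of $p_x$. Then

$$(p_x\pm p_y)\cdot\phi=k\tilde\phi_x+\sum_{e'\in\mathcal N(e)}b_{e'}T_{e'},$$

with $k=1$ for the sum and $k=0$ for the difference. The $b_{e'}$ are independent Gaussians. The one on $e$ has mean $\pm\frac12$ and variance $2\alpha$, and the other six have mean $0$ and variance $\alpha$.

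The Fourier measure of $v_e$ involves the same functionals, because $\tilde\phi_x\equiv\phi_x$ modulo $2\pi$. In it all $b_{e'}$ are centered with variance $3\alpha$, and each of $k=0,1$ has probability at least $e^{-1/2\alpha}/3$. The ratio of the two densities is therefore at most

$$27\sqrt{3/2}\;e^{1/8\alpha}\cdot3e^{1/2\alpha}\le100\,e^{1/\alpha}.$$

Averaging Eq. (4) over $p_x,p_y$ and using $D\ge0$ gives Eq. (C1).

We also need a lower bound at $t=0$. In the Gaussian measure $T_e$ has variance at most $8\pi$. Monotonicity and Jensen's inequality then give

$$\langle O_x\rangle\ge c_0\langle\cos(\phi_x/2)\rangle,\qquad c_0=e^{-16\pi}.\tag{C2}$$

**2. Summation along a line.** To *upgrade* a bond $e$ is to multiply the weight by $v_e$. Upgrading every bond raises the stiffness by $21\alpha$ and multiplies each site weight by $V_\alpha^2$.

Fix a family of self-avoiding dual paths or circuits made of regular bonds. Assume it has at most $n4^n$ members of length $n$, and none shorter than $\ell$. Suppose that, whichever set of bonds has been upgraded, there is a function $f:\mathbb Z^2\to[0,1]$ with two properties:

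- On regular bonds, $|o_x^+o_y^--o_y^+o_x^-|\ge\lambda|f_x-f_y|$, for a fixed $\lambda>0$.
- For each $0<z<1$, the boundary of $\{f>z\}$ contains a member of the family.

Then upgrading all bonds raises $\mathcal U$ by at least

$$2^{-12}\,\ell\,G,\qquad G=\ln\big(1+\lambda e^{-1/\alpha}/100\big).\tag{C3}$$

To see this, upgrade the bonds independently with probability $q\le2^{-10}$. The probability that some member of the family is at least half upgraded is at most $\sum_nn\,8^nq^{n/2}<\frac12$. On the complementary event, integration over $z$ shows that the sum of $|f_x-f_y|$ over the remaining regular bonds is at least $\ell/2$.

By Eqs. (5) and (C1) and the concavity of the logarithm, upgrading one such bond gains at least $G|f_x-f_y|$. Only finitely many bonds affect $\mathcal U$, so Russo's formula [19] gives $d\,\mathbb E\,\mathcal U/dq\ge\ell G/4$. Integrating over $q$ and using monotonicity proves Eq. (C3).

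**3. Order of $\cos(\phi/2)$.** Under the assumptions of Eq. (12) we show that, at $t=0$, for all boxes and all sites,

$$\langle\cos(\phi_x/2)\rangle\ge m_*(\kappa,\omega)>0.\tag{C4}$$

Fix $\kappa_-$ between $1/8\pi$ and $\kappa$, and put $\gamma=1/(8\pi\kappa_-)<1$. Choose $\delta>0$ so that $\rho=(1-\delta)/\gamma-1>0$. Insert a factor $e^{-h\phi_x^2/2}$ at every site, with $h>0$.

Consider a translation-invariant admissible model of stiffness at least $\kappa_-$. Let $m=e^{-L}$ be the decreasing limit of $\langle\cos(\phi_0/2)\rangle$ as the box grows. It is positive, since $m\ge e^{-1/8h}$. Take $\alpha=1/(\rho L)$. Let $m'$ be the same limit after the stiffness is raised by $22\alpha$ and the site weight is multiplied by $V_\alpha^2$. We claim that there is $L_*$, depending only on $\kappa_-$ and $\delta$, such that

$$L\ge L_*\quad\Longrightarrow\quad m'\ge m^{1-\delta}.\tag{C5}$$

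Suppose instead that $m'<m^{1-\delta}$. Use case (C) with $p_0\cdot\phi=\phi_0/2$, and upgrade any set of bonds. Let $\langle\cdot\rangle_y$ include the additional stiffness $\alpha$ on the four bonds at $y$. Then

$$\Gamma_y\equiv\frac{o_y^+}{o_y^-}=\frac{\langle\cos(\phi_0/2)\cos(\phi_y/2)\rangle_y}{\langle\cos(\phi_0/2)\rangle\,\langle\cos(\phi_y/2)\rangle_y}.$$

The numerator is at least $\frac12\langle\cos\frac12(\phi_0-\phi_y)\rangle_y$. For the free field of stiffness $\kappa_-$, the variance of $\phi_0-\phi_y$ is at most $(\pi\kappa_-)^{-1}\ln(1+|y|)+\text{const}$. By monotonicity the numerator is thus at least $c_1(1+|y|)^{-\gamma}$.

Let $\ell$ be the largest integer with $c_1(1+\ell)^{-\gamma}\ge8m'^2$. For large $L$ we have $\ell\ge c\,e^{2(1-\delta)L/\gamma}$. In a large enough box, monotonicity bounds both factors in the denominator by $2m'$ for all $|y|\le\ell$ and all sets of upgrades. Hence $\Gamma_y\ge2$ there. Far outside the box, $\Gamma_y=1$.

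Take $f$ to be $\Gamma-1$ truncated to $[0,1]$. The boundary of each level set contains a circuit around the origin of length at least $\ell$. By Eq. (C2), step 2 applies with $\lambda=c_0^2m^2$. The gain in $\mathcal U$ is then at least

$$c\,\ell\,m^2e^{-1/\alpha}\ge c'e^{\rho L}.$$

But $\mathcal U=\ln\langle\cos(\phi_0/2)\rangle$ stays in $[-L,0]$. For large $L$ this is a contradiction, which proves Eq. (C5).

Now start from the Gaussian model of stiffness $\kappa_-$, and apply Eq. (C5) until $L<L_*$. Each step reduces $L$ by at least the factor $1-\delta$. The parameters used therefore obey $\sum_j\alpha_j\le1/(\rho\delta L_*)$. Enlarge $L_*$ so that

$$22\sum_j\alpha_j\le\kappa-\kappa_-,\qquad2\sum_j\alpha_j\le\beta(\omega).$$

By monotonicity and Appendix B, the model $[\kappa,W]$ with the factor $e^{-h\phi_x^2/2}$ has $\langle\cos(\phi_x/2)\rangle\ge e^{-L_*}$ in every box. Since $L_*$ does not depend on $h$, letting $h\to0$ gives Eq. (C4).

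**4. The tension.** Choose $\alpha$ with $3\alpha\le\beta(\omega)$ and $\kappa-21\alpha>1/8\pi$. Start from $[\kappa-21\alpha,V_\alpha]$ in case (T), where $\mathcal U\ge0$. Apply Eq. (C4) to this model. With Eq. (C2) it gives $o_x^+\ge c_0m_*$ after any set of upgrades.

Take $f$ to be $o^-_x/o^+_x$ truncated to $[0,1]$, so that $\lambda=c_0^2m_*^2$. Far outside the box this ratio is $+1$ for $x_2\le0$ and $-1$ for $x_2\ge1$. The boundary of each level set thus runs from infinity along the left ray to infinity along the right ray. It contains a path of regular bonds joining the two rays. Such a path has length $n\ge r$ and has at most $n$ possible starting points.

Step 2 with $\ell=r$ now gives $F(r;\kappa,V_\alpha^3)\ge cr$. Appendix B allows us to replace $V_\alpha^3$ by $W$, which proves Eq. (12).

## Appendix D

This appendix derives the lower bound in Eq. (6) from Eq. (12), by a variant of Neumann decoupling [20].

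**1. Blocking.** Tile the plane by blocks of side $b$, aligned with the twisted bonds. The Neumann Laplacian of a block has eigenvalues $\lambda_k=\Delta(\pi k_1/b)+\Delta(\pi k_2/b)$, with $0\le k_i<b$. Let $C_b$ be diagonal in the same basis, with eigenvalue

- $0$ for $k=0$;
- $4/(\kappa\lambda_k)$ if exactly one $k_i$ vanishes;
- $1/(\kappa\lambda_k)$ otherwise.

Let $\zeta$ be a centered Gaussian field on the block with covariance at least $C_b$. We claim that

$$F(br;\kappa,W)\ge F(r;\tfrac34\kappa,W'),\qquad W'(\Phi)=\mathbb E\prod_{x\in\text{block}}W(\Phi+\zeta_x).\tag{D1}$$

Write $\phi=\Phi+\zeta$, with $\Phi$ the block mean. In each row of blocks, group the $b$ horizontal bonds that have the same abscissa, and let $\bar T_i$ be the mean of $T_e$ over group $i$. Treat the vertical bonds in the same way. Then

$$\sum T_e^2=b\sum\bar T_i^2+\sum(T_e-\bar T_i)^2.$$

The twisted gradient of $\Phi$ between neighboring blocks is $T^\Phi=\sum_{|i|<b}(1-|i|/b)\,\bar T_i$, where $i=0$ labels their common side. These weights add up to $b$, and each group receives total weight one from the pairs of blocks that use it. By the Schwarz inequality, $\sum(T^\Phi)^2\le b\sum\bar T_i^2$.

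Inside a block, $b\sum\bar T_i^2$ is the energy of the modes with one $k_i=0$, and $\sum(T_e-\bar T_i)^2$ is the energy of the other modes. Hence

$$\kappa\sum T_e^2\ge\tfrac34\kappa\sum(T^\Phi)^2+\sum_{\text{blocks}}\zeta\cdot C_b^{-1}\zeta$$

as quadratic forms in the fields and $t$. Monotonicity gives Eq. (D1) for the covariance $C_b$. Adding independent noise to $\zeta$ lowers $F$ further, since pinning that noise to zero raises it.

Similarly, pinning $n$ independent copies of a model to each other gives

$$F(r;n\kappa,W^n)\ge nF(r;\kappa,W).\tag{D2}$$

**2. The case $J\le1$.** Below, $c$ and $C$ depend only on $\eta_0$. Take $\kappa=K/2=1/(4\pi\eta)$ and $b=\lceil J^{-1/(2-\eta)}\rceil$, so that $1\le Jb^{2-\eta}\le4$. Apply Eq. (D1) to $W=e^{J\cos}$, adding to $C_b$ a constant mode of variance $1/\kappa$ per site.

We have $\lambda_k\ge4|k|^2/b^2$ and $\lambda_k^{-1}\le b^2/(\pi^2|k|^2)+C$. The variance of $\zeta_x$, averaged over the block, is therefore at most $2\eta\ln b+C$. All terms in the expansion of $\hat W'_1$ in powers of $J$ are nonnegative. The first term and Jensen's inequality give

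$$\hat W_1'\ge\frac J2\sum_xe^{-\operatorname{Var}\zeta_x/2}\ge cJb^{2-\eta}\ge c.$$

The covariance of $\zeta$ is at least $\kappa^{-1}\int_0^{b^2}P^N_s\,ds$, where $P^N_s$ is the Neumann heat kernel. By the method of images $P^N_s(x,x)\ge P_s(0,0)$, so $v_x(s)\ge\eta\ln(1+s)$. Equation (A1) gives

$$\ln W'\le Jb^{2-\eta}+\frac{(Jb^{2-\eta})^2}{2\kappa(1-\eta)}\le C.$$

Thus $\hat W'_1\ge c\,\hat W'_0$.

A second blocking produces the factor $K$. Put $n=\lfloor2\pi K\rfloor\ge1$ and $M=\lceil\sqrt n\,\rceil$. At stiffness $3K/8$ we have $\|C_M\|\le8M^2/3K<68$. We may therefore take the $\zeta_x$ independent, with variance $68$. The new site weight is $(W'')^{M^2}$, where $W''$ is $W'$ convolved with this Gaussian. It still satisfies $\hat W''_1\ge c\,\hat W''_0$.

The stiffness is now $9K/32\ge n\cdot9/64\pi$, and $9/64\pi>1/8\pi$. Monotonicity and Eqs. (D2) and (12) give

$$F(bMr;K/2,e^{J\cos})\ge nF\big(r;9/64\pi,W''\big)\ge cKr.$$

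Finally, $bM\le C\xi K^{1/2-1/(2-\eta)}\le C\xi$. Hence $\sigma\ge cK/\xi$.

**3. The case $J>1$.** Use Eq. (D2) with $j=\lceil J\rceil$ copies, each with couplings $K/j$ and $J/j\le1$. Each copy has the same $\epsilon$, and its exponent is $\eta'=j\eta\le\epsilon^2/\pi$. Its crossover length is

$$\xi'=\epsilon^{-2/(2-\eta')}\le\epsilon^{-1-\epsilon^2}\le2/\epsilon\le2\xi.$$

The previous case, with $\eta_0=1/\pi$, gives $\sigma\ge jc(K/j)/\xi'\ge cK/2\xi$. This completes the proof of Eq. (6).
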